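\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gc}{\gamma_{\mathrm{cl}}}
\newcommand{\sco}{\sigma_{\mathrm{c}}}
\newcommand{\scl}{\sigma_{\mathrm{cl}}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\begin{frontmatter}

\title{Exact Boundary Surface and Stability of Flat-Top Solitons in Step-Index Cubic--Quintic Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional solitons in a planar waveguide with a cubic--quintic (CQ) core and a self-focusing cladding. A recent study used the Gaussian variational approximation (VA) to draw a surface in parameter space above which flat-top solitons appear. We find the exact surface $\alpha=\alpha_*$, where $\alpha$ is the depth of the guide, that decides whether single-peaked solitons can carry arbitrarily high power $N$. It is given by three scalar equations that involve only quadratures. Below it, the power of single-peaked solitons is bounded. Above it, they exist at every sufficiently large $N$ as local minima of the Hamiltonian, their propagation constant increases strictly with $N$, and they become flat-topped. They form an orbitally stable set at each such power, and each one is orbitally stable for all but countably many powers. This holds even for a pure Kerr cladding, where the Hamiltonian is unbounded from below. The exact surface differs from the variational one: the guide previously used to illustrate the flat-top regime lies below it. For deep guides we also prove that collisions with velocities $\pm v$ and $Nv^2\le\alpha/6$ cause neither collapse nor loss of confinement.
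\end{abstract}
\end{frontmatter}

\section{Introduction}

A light beam forms a spatial soliton when self-focusing compensates its diffraction \cite{KA}. In a Kerr medium with two transverse dimensions this balance is fragile, and beams above the Townes power can collapse \cite{Weinstein}. A defocusing quintic term removes the collapse and leads, at high power, to flat-top solitons that resemble liquid drops \cite{Michinel}. Their collisions have been simulated recently \cite{Alotaibi}.

The homogeneous cubic--quintic (CQ) model has a rigorous theory, which covers uniqueness, stability, and the flat-top limit \cite{CS,LRN}. That theory relies on radial symmetry, which a planar waveguide destroys. For partially confined fields with a Hamiltonian unbounded from below, stable local minima have been constructed at small power \cite{BBJV}. On one-dimensional star graphs, local minima exist at every power \cite{ACFN}.

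In layered media, waves that depend on one transverse coordinate can be found by matching first integrals, and their stability can be studied in the phase plane \cite{Akhmediev,JM}. A CQ channel makes such waves bistable \cite{GDMM}. Their modulational stability and the related soliton chains in a potential trough were examined in Ref.~\cite{MM}. Two-dimensional solitons on a Kerr stripe were found by the variational approximation (VA) and by simulations, and are stable in a narrow range of powers \cite{HZTM}.

The closest work is that of Anh et al.~\cite{Anh}, who introduced the model used below. Their Gaussian VA gives two shapes of the curve $N(\mu)$ relating power and propagation constant, types (I) and (II), separated by a surface in parameter space. In their computations, a type-(I) soliton develops two peaks and loses stability at a finite power. A type-(II) soliton stays single-peaked and stable over the computed range and acquires a flat top. The surface depends on the ansatz, however, and computations at finite power cannot show that a branch continues indefinitely.

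Here we classify the guides for the full equation, according to whether the power of single-peaked solitons is bounded. We prove that a single surface separates the two cases and express it through quadratures. Above it we construct nonlinearly stable flat-top solitons of arbitrarily high power. The main difficulty is that a strong beam can lower its energy by moving into the cladding, so that global minimization does not produce these solitons. We minimize under a one-dimensional supersolution instead, adapting the idea of Brezis and Nirenberg \cite{BN} that pointwise constraints can yield true local minima. All results are analytical.

Sec.~2 specifies the model. Sec.~3 derives the surface (Theorem~\ref{t1}), treats the solitons on its two sides (Theorems~\ref{t2}--\ref{t4}), and compares it with the VA. Sec.~4 concerns collisions (Theorem~\ref{t5}), and Sec.~5 concludes.

\section{The model}

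In the normalized variables of Ref.~\cite{Anh}, the envelope $\Psi(x,y,z)$ obeys
\begin{equation}
i\Psi_z=-\tfrac12\Delta\Psi+U(x)\Psi-\gamma(x)|\Psi|^2\Psi+\sigma(x)|\Psi|^4\Psi .
\label{nls}
\end{equation}
Here $(U,\gamma,\sigma)=(-\alpha,1,\sco)$ in the core $|x|\le1/2$, and $(U,\gamma,\sigma)=(0,\gc,\scl)$ in the cladding. We take $\alpha>0$, $\sco>0$, and a weak quintic response in the cladding:
\begin{equation}
0<\gc\le1,\qquad 0\le2\scl s_M<\gc,\qquad
s_M=\frac{1+\sqrt{1+2\pi^2\sco}}{2\sco}.
\label{hyp}
\end{equation}
This includes the pure Kerr cladding and the values $(\gc,\sco,\scl)=(0.98,0.2,0.01)$ of Ref.~\cite{Anh}.

Write $F(s)=-\gamma s+\sigma s^2$ and $G(s)=-\gamma s^2/2+\sigma s^3/3$, leaving the dependence on $x$ implicit. Let $\|\cdot\|$ be the $L^2$ norm. The power and the Hamiltonian are
\[
N=\|\Psi\|^2,\qquad
\Ham=\int d^2\mathbf r\,\Big\{\tfrac12|\nabla\Psi|^2+U|\Psi|^2+G(|\Psi|^2)\Big\}.
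\]
Equation~\eqref{nls} is locally well posed in $H^1$. It conserves $N$ and $\Ham$, and a solution continues as long as its $H^1$ norm stays bounded \cite{Cazenave}.

Stationary states $\Psi=\phi e^{i\mu z}$ satisfy
\begin{equation}
-\tfrac12\Delta\phi+[\mu+U+F(\phi^2)]\phi=0 .
\label{stat}
\end{equation}
A \emph{single-peaked soliton} is a positive solution in $H^1(\mathbb R^2)$ that is even in $x$ and $y$ and nonincreasing in $|x|$ and $|y|$. A \emph{line state} is a positive, even, $y$-independent solution $u\in H^1(\mathbb R)$ with $\mu>0$ and $u'<0$ for $x>0$.

Let $e_0(x)>0$ be the normalized fundamental mode of the linear guide, and $\mu_0$ its propagation constant. Then $\mu_0>0$ and $\alpha-\mu_0<\pi^2/2$.

The action of a transverse profile is
\[
S_\mu(u)=\int dx\,\Big\{\tfrac12u'^2+(\mu+U)u^2+G(u^2)\Big\}.
\]
We call a line state with $S_\mu(u)=0$ a \emph{Maxwell state}, because this is the condition for coexistence with the zero field. Multiplying Eq.~\eqref{stat} by $\phi_y$ and integrating shows that every soliton satisfies
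\begin{equation}
S_\mu\big(\phi(\cdot,y)\big)=\tfrac12\int\phi_y^2\,dx\qquad\text{for all }y.
\label{first}
\end{equation}

At intensity $s$, the energy density of the cladding exceeds that of the core by
\[
B(s)=\alpha s+\tfrac12(1-\gc)s^2-\tfrac13(\sco-\scl)s^3 .
\]
Condition~\eqref{hyp} implies $\scl<\sco/2$. Hence $B$ increases up to a single maximum, at $s=s_\dagger>0$, and then decreases.

The operator linearized about a real solution is
\[
L=-\tfrac12\Delta+\mu+U-3\gamma\phi^2+5\sigma\phi^4 .
\]
We use three standard facts about Schr\"odinger operators with bounded potentials. If $Lf=0$ has a positive solution in a domain, the quadratic form of $L$ is nonnegative on functions supported there. If $L\ge0$, a nonzero function on which the form vanishes has no zeros. Finally, a solution that vanishes on an open set vanishes identically (unique continuation).

\section{Single-soliton solutions and their stability}

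The parameters $\gc,\sco,\scl$ are fixed throughout. In Secs.~\ref{sb}--\ref{sbelow}, the positive constants $c$ and $C$ are uniform for $\alpha$ in a compact interval $J\subset(0,\infty)$.

\subsection{Uniform bounds}\label{sb}

A single-peaked soliton has $\mu>\mu_0$. Indeed, $m(y)=\int\phi e_0\,dx$ obeys
\[
\tfrac12m''=(\mu-\mu_0)m+\int F(\phi^2)\phi e_0\,dx ,
\]
and $F(\phi^2)<0$ at large $y$. If $\mu\le\mu_0$, then $m$ would be positive, concave, and decaying there, which is impossible.

Now let $\phi$ be a single-peaked soliton, or a line state with $\mu\ge\mu_0$. At its maximum $\Delta\phi\le0$, so the peak intensity $s$ satisfies $\sco s^2-s\le\alpha-\mu<\pi^2/2$. Therefore
\begin{equation}
\phi^2<s_M,\qquad \mu_0\le\mu\le\alpha+\frac1{4\sco}.
\label{amp}
\end{equation}
Elliptic estimates then bound $\phi$ in $C^{1,1/2}$.

In the half-plane $x>1/2$, the function $-\phi_x$ solves $Lf=0$ and is positive by the strong maximum principle. For a soliton the same is true of $-\phi_y$ in $y>0$. Evaluating the form of $L$ on $\zeta\phi$ and using Eq.~\eqref{stat}, we find
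\begin{equation}
4\int(\gamma-2\sigma\phi^2)\phi^4\zeta^2\le\int\phi^2|\nabla\zeta|^2
\label{stabineq}
\end{equation}
for $\zeta$ supported in either half-plane. Such test functions are standard in the theory of stable solutions \cite{Farina}.

In the cladding, $\gamma-2\sigma\phi^2\ge c$ by Eqs.~\eqref{hyp} and \eqref{amp}. Take $\zeta=\eta^2$, where $\eta$ is a cutoff for a disk of radius $R$ in $x>1/2$. The Cauchy--Schwarz inequality gives
\[
\int\phi^4\eta^4\le C\int|\nabla\eta|^4\le CR^{-2}.
\]
Since $\nabla\phi$ is bounded, $\phi\to0$ as $|x|\to\infty$, uniformly over all these solutions. Where $|x|>1/2$ and $\phi^2<\mu_0/2$, we have $\Delta\phi\ge\mu_0\phi$. The maximum principle and interior estimates now yield
\begin{equation}
\phi+|\nabla\phi|\le Ce^{-c|x|}.
\label{decay}
\end{equation}

\subsection{Variational principle for the transverse profile}\label{sv}

A \emph{barrier at level} $\mu_1>0$ is a positive even function $w\in H^1(\mathbb R)$ that satisfies, in the weak sense,
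\begin{equation}
-\tfrac12w''+[\mu_1+U+F(w^2)]w\ge0 .
\label{bar}
\end{equation}
It is then a barrier at every higher level as well.

Let $\mu\ge\mu_1$, and let $u\ne0$ minimize $S_\mu$ over $0\le u\le w$. We show that $u$ is a line state with $u(1/2)^2<s_\dagger$.

A minimizer between a weak subsolution and a weak supersolution solves the equation \cite[proof of Theorem I.2.4]{Struwe}, so $u$ is a positive $C^1$ solution. The functions $u(|x|)$ and $u(-|x|)$ have mean action $S_\mu(u)$, so they are minimizers too. Hence $u'(0)=0$ and $u$ is even. The variations $u-t\eta$ with $t,\eta\ge0$ show that the one-dimensional form of $L$ is nonnegative on nonnegative functions, and therefore on all functions.

The derivative $u'$ solves $Lu'=0$ inside each layer. If $u'(x_0)=0$ for some $x_0\ge1/2$, the form vanishes on the restriction of $u'$ to $x>x_0$. This is impossible, because that restriction is nonzero and has zeros. If $u'(x_0)=0$ with $0<x_0<1/2$, the same argument applies to the restriction to $(0,x_0)$. That restriction is nonzero, since otherwise $u$ would be constant in the core and $u'(1/2)=0$. Thus $u'<0$ for $x>0$. On the restriction of $u'$ to $x>0$, integration by parts gives the form the value $-uu'B'(u^2)$, evaluated at $x=1/2$. It must be positive, so $u(1/2)^2<s_\dagger$.

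Next we define
\begin{equation}
\mu_*(w)=\sup_{0\le f\le w,\ f\ne0}\ \frac{-S_0(f)}{\|f\|^2},
\label{mustar}
\end{equation}
and call the barrier \emph{binding} if $\mu_*>\mu_1$. This holds, for example, if $S_{\mu_1}(w)<0$.

If $\mu_1\le\mu_0$, then $-\frac12w''+\mu_0w\ge0$ at large $|x|$. By comparison, $te_0\le w$ for small $t$. Since $S_{\mu_0}(te_0)<0$ for small $t$, we obtain $\mu_*>\mu_0$. Consequently, $\mu_*\ge\mu_1$ implies $\mu_*>\mu_0$ whatever the value of $\mu_1$.

Assume $\mu_*\ge\mu_1$. A maximizing sequence in Eq.~\eqref{mustar} is bounded in $H^1$ and dominated by $w$, so a subsequence converges uniformly and in $L^2$. The limit is nonzero, because the quotient is at most $\mu_0+\frac12\max f^2$. It minimizes $S_{\mu_*}$ under $w$, with value zero. This proves the following statement.

\begin{lemma}\label{l1}
If a barrier satisfies $\mu_*\ge\mu_1$, every maximizing sequence in Eq.~\eqref{mustar} has a subsequence that converges uniformly to a Maxwell state $u$, with
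\begin{equation}
\mu=\mu_*>\mu_0,\qquad u(1/2)^2<s_\dagger .
\label{reg}
\end{equation}
In particular, such a state exists whenever some positive even solution in $H^1(\mathbb R)$ with $\mu>0$ has $S_\mu\le0$.
\end{lemma}

\subsection{The boundary surface}

We now show that Maxwell states persist when the guide is made deeper. This needs an argument, because increasing $\alpha$ lowers the action but works against inequality~\eqref{bar}.

Let $u$ be a Maxwell state with $\mu>\mu_0$ and $\alpha\in J$. Multiplying its equation by $u$ gives
\begin{equation}
0=S_\mu(u)=\int\big[G(u^2)-F(u^2)u^2\big]dx=\int u^4\Big(\frac\gamma2-\frac{2\sigma}3u^2\Big)dx .
\label{bal}
\end{equation}
The last integrand is positive in the cladding, so
\begin{equation}
u(0)^2>\frac3{4\sco}.
\label{low}
\end{equation}
By Eqs.~\eqref{amp}, \eqref{decay}, and \eqref{low}, these states form a relatively compact family in $H^1$. Their limits are positive solutions of zero action. We can therefore choose $d\in(0,1/4]$ and $b>0$ such that, throughout the family, $u^2\ge2/(3\sco)$ on $|x|\le2d$, and the cladding carries at least a fraction $3b$ of $\|u\|^2$.

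Let $x_1$ be the largest point of $[2d,1/2]$ with $u(x_1)^2\ge1/(2\sco)$. For $|x|<x_1$, the function $F(s)$ increases on $s\ge u(x)^2$. For $|x|>x_1$, it decreases on $0\le s\le u(x)^2$.

Put $p=\mathbf 1_{|x|<1/2}-\theta\,\mathbf 1_{|x|<d}$ with $0<\theta\le b$. For small $\varepsilon>0$, let $w>0$ be the ground state of the linear eigenvalue problem
\begin{equation}
-\tfrac12w''+[\mu+\delta+U+F(u^2)-\varepsilon p]w=0,\qquad w(x_1)=u(x_1).
\label{lin}
\end{equation}
At $\varepsilon=0$ the ground state is $u$, with $\delta=0$. The spectral gap is uniform by compactness. Perturbation theory gives, uniformly in $u$ and $\theta$,
\[
\|w-u\|_{H^1}=O(\varepsilon),\qquad
\delta=\varepsilon\,\frac{\int pu^2}{\|u\|^2}+O(\varepsilon^2),\qquad
0<\delta\le(1-2b)\varepsilon .
\]
The Wronskian satisfies $(uw'-u'w)'=2(\delta-\varepsilon p)uw$. The right side is at most $-2b\varepsilon uw$ in the core and is positive in the cladding. Since the Wronskian vanishes at $0$ and at infinity, it is negative for $x>0$. On $(0,1/2)$ it is at most $-c\varepsilon x$.

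It follows that $w\ge u$ for $|x|<x_1$, that $w\le u$ for $|x|>x_1$, and that $w-u\ge c\varepsilon$ for $|x|<d$. By the choice of $x_1$ and $d$,
\[
F(w^2)-F(u^2)\ge c_1\varepsilon\,\mathbf 1_{|x|<d},
\]
with $c_1>0$ independent of $\theta$. Choose $\theta=\min(b,c_1)$. Then Eq.~\eqref{lin} shows that $w$ is a barrier at level $\mu+\delta$ for the guide of depth $\alpha+\varepsilon$. By Eqs.~\eqref{bal} and \eqref{lin}, its action in that guide equals
\[
\int\big[G(w^2)-G(u^2)-F(u^2)(w^2-u^2)\big]dx-\varepsilon\theta\int_{-d}^dw^2dx
\le C\varepsilon^2-c\varepsilon .
\]
Thus the barrier is binding for $0<\varepsilon\le\varepsilon_0(J)$, and Lemma~\ref{l1} gives a Maxwell state at depth $\alpha+\varepsilon$. Because $\varepsilon_0$ is uniform on compact intervals, iteration reaches every larger depth.

It remains to express Maxwell states through quadratures. Let $s_0=u(0)^2$ and $s_b=u(1/2)^2$, and define
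\[
P(s)=\mu s-\tfrac12\gc s^2+\tfrac13\scl s^3,\qquad Q(s)=P(s)-B(s)+B(s_b).
\]
The matched first integrals are $u'^2/2=P(u^2)$ in the cladding and $u'^2/2=Q(u^2)$ in the core. They give $S_\mu(u)=\int u'^2dx-B(s_b)$. The conditions of zero slope at the center, unit core width, and zero action become
\begin{subequations}\label{quad}
\begin{gather}
Q(s_0)=0,\qquad \int_{s_b}^{s_0}\frac{ds}{\sqrt{2sQ(s)}}=1,\\
\int_0^{s_b}\sqrt{\frac{2P(s)}s}\,ds+\int_{s_b}^{s_0}\sqrt{\frac{2Q(s)}s}\,ds=B(s_b).
\end{gather}
\end{subequations}
Here $\mu>0$ and $0<s_b<s_0$, with $P>0$ on $(0,s_b]$ and $Q>0$ on $[s_b,s_0)$. Conversely, every such solution defines a Maxwell state. We arrive at the boundary surface.

\begin{theorem}\label{t1}
Let $\alpha_*(\gc,\sco,\scl)$ be the infimum of the depths $\alpha>0$ for which Eqs.~\eqref{quad} have a solution $(\mu,s_b,s_0)$. A guide of depth $\alpha>0$ has a Maxwell state if and only if $\alpha\ge\alpha_*$. If $\alpha>\alpha_*$, it has a binding barrier.
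\end{theorem}

The case $\alpha=\alpha_*>0$ follows from the compactness noted above and Lemma~\ref{l1}. Sec.~\ref{sc} shows that $\alpha_*$ is finite.

\subsection{Solitons below the surface}\label{sbelow}

Let $0<\alpha<\alpha_*$. We bound the length of a single-peaked soliton and then the power in its tails. Let $Y$ be the smallest $y\ge0$ with $\phi(0,y)^2\le1/(4\sco)$.

Suppose that $Y\to\infty$ along a sequence of solitons. By Sec.~\ref{sb}, a subsequence converges locally in $C^1$ to a solution $\phi_\infty$, with $\mu\ge\mu_0$ and $\phi_\infty(0,y)^2\ge1/(4\sco)$ for all $y$. Equation~\eqref{decay} lets us pass to the limit in Eq.~\eqref{first}. Since $\phi_\infty$ is monotone in $y>0$, its translates converge as $y\to\infty$ to a positive even solution $u(x)$. Equation~\eqref{first} gives $S_\mu(u)=0$, which contradicts Lemma~\ref{l1} and Theorem~\ref{t1}. Hence $Y$ is bounded.

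The line power $n(y)=\int\phi^2dx$ is bounded and nonincreasing for $y>0$. H\"older's inequality and Eq.~\eqref{decay} give
\[
n\le\Big(\int\phi^4dx\Big)^{2/5}\Big(\int\phi^{2/3}dx\Big)^{3/5}\le C\Big(\int\phi^4dx\Big)^{2/5}.
\]
For $y>Y$ we have $\gamma-2\sigma\phi^2\ge c$ at all $x$. In Eq.~\eqref{stabineq} take $\zeta=\eta(y)^2$, where $\eta$ is the triangular function of height one on $[Y,Y+2t]$. Then $I=\int n^{5/2}\eta^4dy$ satisfies
\[
I\le Ct^{-2}\int n\eta^2dy\le Ct^{-7/5}I^{2/5},
\]
so $I\le Ct^{-7/3}$. Monotonicity gives $I\ge ct\,n(Y+2t)^{5/2}$. Therefore $n(Y+2t)\le Ct^{-4/3}$, which is integrable at infinity. Thus $N=2\int_0^\infty n\,dy$ is bounded.

\begin{theorem}\label{t2}
If $0<\alpha<\alpha_*$, there is a finite $N_{\max}$ such that every single-peaked soliton, stable or not, has $N\le N_{\max}$.
\end{theorem}

\subsection{Solitons above the surface}\label{sa}

Let $\alpha>\alpha_*$, and let $\bar w$ be a binding barrier at level $\mu_1$. Let $w$ minimize $S_{\mu_1}$ between $0$ and $\bar w$. By Sec.~\ref{sv}, $w$ is a line state with $w(1/2)^2<s_\dagger$. Its action is negative, so it is itself a binding barrier.

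The two barriers have the same $\mu_*$. To see this, let $0\le f\le\bar w$. The actions of $\min(f,w)$ and $\max(f,w)$ add up to those of $f$ and $w$, and $S_{\mu_1}(\max(f,w))\ge S_{\mu_1}(w)$. Hence $S_\mu(\min(f,w))\le S_\mu(f)$ for all $\mu\ge\mu_1$. Taking $\mu=\mu_*(w)$ proves the claim.

We consider the problem
\begin{equation}
\E(N)=\inf\{\Ham(\Psi):\Psi\in\K,\ \|\Psi\|^2=N\},\quad
\K=\{\Psi\in H^1:|\Psi|\le w(x)\},
\label{min}
\end{equation}
and denote its set of minimizers by $\M_N$.

\paragraph{The minimal energy}
The stretching $\Psi(x,y/\lambda)$ preserves $\K$ and multiplies $N$ by $\lambda$. In $\Ham/N$ it changes only the term with $|\Psi_y|^2$, by the factor $\lambda^{-2}$. Thus $\E(N)/N$ is nonincreasing. It is also concave in $N^{-2}$, and hence continuous.

Let $u_*$ be a maximizer in Eq.~\eqref{mustar}. Then
\begin{equation}
0\le\E(N)+\mu_*N\le T,\qquad T=\int\big(u_*^2+\tfrac14u_*^4\big)dx .
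\label{T}
\end{equation}
The lower bound holds because $S_{\mu_*}\ge0$ on each cross section. For the upper bound we use $u_*(x)\min\{1,(\ell-|y|)_+\}$, with $\ell$ fixed by the power, and the inequality $S_{\mu_*}(tu_*)\le\frac18\int u_*^4$ for $0\le t\le1$.

Fix $\mu_2\in(\mu_1,\mu_*)$ with $\mu_2\ge\mu_0$. By Eq.~\eqref{T}, there is $N_0\le T/(\mu_*-\mu_2)$ such that
\begin{equation}
\E(N)<-\mu_2N\qquad\text{for }N>N_0 .
\label{N0}
\end{equation}
If $\mu_1<\mu_0$, we can take $\mu_2=\mu_0$ and $N_0=0$. Indeed, let $\|f\|^2=N$ with $f\in H^1(\mathbb R)$. For small $t$, the function $te_0(x)f(t^2y)$ lies in $\K$ and has $\Ham+\mu_0N=-ct^2+O(t^4)$.

\paragraph{Removal of the constraint}
For any $\Psi\in H^1$, put $\rho=\min(|\Psi|,w)$ and $h=(|\Psi|-w)_+$. Both belong to $H^1$, because $|w'|\le Cw$. Write $\A_\mu=\Ham+\mu N$. We use $|\nabla\Psi|\ge|\nabla|\Psi||$, expand about $w$ on the set $h>0$, and test inequality~\eqref{bar} with $h$. The result is
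\begin{gather}
\A_\mu(\Psi)\ge\A_\mu(\rho)+\int\big(\tfrac12|\nabla h|^2+\mathcal R\big),\notag\\
\mathcal R=2(\mu-\mu_1)wh+(\mu+U+5\sigma w^4)h^2-3w^2h^2-2wh^3-\tfrac12h^4 .
\label{R}
\end{gather}
Since $w$ is bounded and $|U|\le Cw$, the negative terms of order two and three are at most $Cw(h^2+h^3)$ in size. This is bounded by $2(\mu_2-\mu_1)wh+C'h^4$. So there is a constant $K$ with $\mathcal R\ge\mu h^2-Kh^4$ for all $\mu\ge\mu_2$. Ladyzhenskaya's inequality $\int h^4\le\frac12\|h\|^2\|\nabla h\|^2$ now gives
\begin{equation}
\A_\mu(\Psi)\ge\A_\mu(\rho)+\tfrac14\|\nabla h\|^2+\mu\|h\|^2
\qquad\text{if }\|h\|^2\le\frac1{2K}.
\label{split}
\end{equation}
Let $\Psi$ have power $N>N_0$. Since $\|\rho\|^2\le N$, the monotonicity of $\E(N)/N$ and Eq.~\eqref{N0} give
\[
\A_{\mu_2}(\rho)\ge\|\rho\|^2\big[\E(N)/N+\mu_2\big]\ge\E(N)+\mu_2N .
\]
Therefore
\begin{equation}
\Ham(\Psi)\ge\E(N)+\tfrac14\|\nabla h\|^2+\mu_2\|h\|^2
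\qquad\text{if }\|h\|^2\le\frac1{2K}.
\label{key}
\end{equation}
The norm $\|h\|$ does not exceed the $L^2$ distance from $\Psi$ to $\K$. Thus every element of $\M_N$ is a local minimum of $\Ham$ among all fields of power $N$, and it solves the stationary equation.

\paragraph{Compactness}
Let $\Psi_k$ be bounded in $H^1$, with power $N>N_0$, $\|h_k\|^2\le1/(2K)$, and $\Ham(\Psi_k)\to\E(N)$. Minimizing sequences of Eq.~\eqref{min} are of this kind. By Eqs.~\eqref{split} and \eqref{key}, $h_k\to0$ in $H^1$, $\|\rho_k\|^2\to N$, and $\Ham(\rho_k)\to\E(N)$.

Since $\E(N)<-\mu_0N$, the integrals $\int\rho_k^4$ stay away from zero. By Lions' lemma \cite[Lemma 1.21]{Willem}, there are unit disks on which the power of $\rho_k$ stays away from zero. They remain near the core, because $\rho_k\le w$. After translations in $y$, a subsequence converges weakly and almost everywhere to some $\rho\in\K$ with power $N'>0$.

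The Brezis--Lieb lemma \cite[Lemma 1.32]{Willem} gives $\Ham(\rho_k)=\Ham(\rho)+\Ham(\rho_k-\rho)+o(1)$. The difference $\rho_k-\rho$ lies in $\K$, and its power tends to $N-N'$. Hence $\Ham(\rho_k-\rho)\ge(N-N')\E(N)/N+o(1)$, and so $\Ham(\rho)/N'\le\E(N)/N$. If $N'<N$, stretching $\rho$ to power $N$ would give an energy below $\E(N)$. Thus $N'=N$, and $|\Psi_k|\to\rho$ in $L^2$.

A subsequence of $\Psi_k$ then converges in $L^2$, $L^4$, and $L^6$ to an element of $\M_N$. Convergence of $\Ham$ gives convergence in $H^1$. In particular, $\M_N$ is nonempty.

\paragraph{Shape of the minimizers}
If $\Psi\in\M_N$, then $\phi=|\Psi|$ is in $\M_N$ and is a positive solution with the same $\mu$. It is the simple ground state of $-\frac12\Delta+U+F(\phi^2)$, so $\Psi$ equals $\phi$ times a constant phase. We translate $\phi$ so that the line $y=0$ bisects its power.

We use polarization \cite{BS}. Take a line $x=a$ or $y=a$ with $a\ne0$. At each pair of mirror points, let $\phi^\sharp$ take the larger of the two values of $\phi$ on the side of the origin, and the smaller on the other side. This preserves $\K$, $\|\nabla\phi\|$, and the integral of any function of $\phi$.

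For the line $y=a$, the function $\phi^\sharp$ is therefore a minimizer. It agrees with $\phi$ on an open set, because the side of the origin carries more power.

For the line $x=a$, the only part of $\Ham$ that can change is $\int_{|x|>1/2}B(\phi^2)$. It changes only through pairs with one point in the core and one in the cladding, and the cladding point receives the smaller value. There $\phi^2<s_\dagger$, where $B$ is strictly increasing. Minimality thus forces $\phi^\sharp=\phi$ on these pairs, so again $\phi^\sharp$ is a minimizer that agrees with $\phi$ on an open set.

Two positive solutions that agree on an open set have the same $\mu$, and they coincide by unique continuation. Hence $\phi^\sharp=\phi$ for all these lines, which means that $\phi$ is single-peaked.

\paragraph{The characteristic curve}
The zero mode $\phi_y$ of $L$ changes sign, so $L$ has a negative eigenvalue. It has only one, because $\phi$ is a local minimum under a single constraint.

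Suppose that $\E$ is not strictly concave on $(N_0,\infty)$. Then $\E(N)+\lambda N$ has a local minimum for some $\lambda$. By Eq.~\eqref{key}, a minimizer at that power is an unconstrained local minimum of $\A_\lambda$. This gives $L\ge0$, a contradiction. A similar argument is used for homogeneous media in Ref.~\cite{LRN}.

Equation~\eqref{key} also gives $\E(t^2N)\le\Ham(t\phi)$ for $t$ near one, so $-\mu$ lies between the one-sided derivatives of $\E$ at $N$. Hence $\mu$ increases strictly with $N$. By Eq.~\eqref{T}, it tends to $\mu_*$.

Finally, Eq.~\eqref{first} gives $S_\mu(\phi(\cdot,0))=0$. As $N\to\infty$, the central cross sections thus form a maximizing sequence in Eq.~\eqref{mustar}. Along a subsequence they converge to a Maxwell state $u$, and $\phi$ converges locally in $C^1$ to a solution $\phi_\infty$. On $y=0$, the solutions $\phi_\infty$ and $u$ have the same values and zero normal derivative. Gluing them along this line and using unique continuation gives $\phi_\infty(x,y)=u(x)$. We have obtained the following result.

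\begin{theorem}\label{t3}
Let $\alpha>\alpha_*$. For every $N>N_0$ the set $\M_N$ is nonempty. Up to phase and translation in $y$, its elements are single-peaked solitons, and they are local minima of $\Ham$ at fixed power. Their propagation constants increase strictly with $N$ and tend to $\mu_*$. Every sequence of these solitons with $N\to\infty$ has a subsequence that converges locally in $C^1$ to a Maxwell state. If the barrier has level $\mu_1<\mu_0$, one can take $N_0=0$.
\end{theorem}

\subsection{Nonlinear stability}

A set is called stable if every solution of Eq.~\eqref{nls} that starts sufficiently close to it in $H^1$ exists for all $z$ and stays within a prescribed distance of it. A soliton is orbitally stable if the set of its phase rotations and $y$-translates is stable. No symmetry is imposed on the perturbations.

For $\M_N$ we follow Cazenave and Lions \cite{CL}. If it were unstable, there would be initial data approaching $\M_N$ whose solutions reach a fixed small distance $\epsilon$ from it, at points $z_k$. Rescale the fields at $z_k$ to power $N$, by factors that tend to one. By the conservation laws, they satisfy the hypotheses of the compactness argument in Sec.~\ref{sa}. A subsequence therefore approaches $\M_N$, a contradiction.

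To pass to individual solitons, we show that $\M_N$ consists of finitely many orbits. In the radial case this follows from analyticity together with uniqueness at fixed $\mu$ \cite{LRN,Branch}. Uniqueness is not available here. We replace it by a planar nodal argument of the kind used by Lin \cite{Lin}.

Assume that $\E$ is differentiable at $N$. By concavity, this excludes at most countably many powers. All elements of $\M_N$ then have the same $\mu$. Let $X$ be the space of real $H^2$ functions that are even in $x$ and $y$. The set $\G\subset X$ of single-peaked minimizers is compact, by Sec.~\ref{sa} and Eq.~\eqref{stat}.

Let $\phi\in\G$, and let $\xi\in X$ be a nonzero solution of $L\xi=0$. We claim that $\xi(0,0)\ne0$. Zero is the second eigenvalue of $L$, so by Courant's theorem the sets $\{\xi>0\}$ and $\{\xi<0\}$ are nonempty and connected. If $\xi(0,0)=0$, both accumulate at the origin, by the maximum principle and unique continuation. Each set contains a path from some point $\mathbf r$ to $-\mathbf r$. Together with its reflection through the origin, this path forms a loop with odd winding number about the origin. The other set is connected, avoids the loop, and comes arbitrarily close to the origin, so it is bounded. Then $\xi$ has compact support, which contradicts unique continuation.

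The kernel of $L$ in $X$ is therefore at most one-dimensional. Since $\mu>\mu_0$, the operator $L$ is Fredholm of index zero. If the kernel is trivial, $\phi$ is an isolated solution. Otherwise, the Lyapunov--Schmidt reduction turns Eq.~\eqref{stat} into one analytic equation in one variable. The nearby solutions are then either $\phi$ alone or an analytic curve $\phi_t=\phi+t\xi+O(t^2)$.

If $\phi$ is an accumulation point of $\G$, the second case occurs. The power and Hamiltonian of $\phi_t$ are analytic in $t$ and equal $N$ and $\E(N)$ along a sequence $t\to0$, so they are constant. By Eq.~\eqref{key}, the whole curve lies in $\G$. The accumulation points form a compact set. If it were nonempty, $\phi(0,0)$ would attain a maximum on it, which contradicts $\xi(0,0)\ne0$.

Thus $\G$ is finite. Distinct orbits are a positive distance apart, so a solution that stays near $\M_N$ stays near one orbit.

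\begin{theorem}\label{t4}
Let $\alpha>\alpha_*$. The set $\M_N$ is stable for every $N>N_0$. For all such $N$ outside an at most countable set, every soliton in $\M_N$ is orbitally stable.
\end{theorem}

\subsection{Explicit bounds and comparison with the variational approximation}\label{sc}

We first bound $\alpha_*$ from above. Let $s_1$ be the positive root of
\[
4\sco s^2=3s+4\sqrt{\gc s}.
\]
Then $\sco s_1^2-s_1=\sqrt{\gc s_1}-s_1/4\le1$, so $s_1<s_M$. For $s\in[s_1,s_M)$ put $\mu=\gc s/2-\scl s^2/3$ and $\alpha=\mu+\sco s^2-s$. The function that equals $\sqrt s$ in the core and decays according to $u'^2=2P(u^2)$ in the cladding is an exact solution. Since $0<2P(t)/t\le\gc(s-t)$ for $0<t<s$, its action is at most
\[
\tfrac16s\big(4\sqrt{\gc s}+3s-4\sco s^2\big)\le0 .
\]
Lemma~\ref{l1} applies whenever this $\alpha$ is positive, as it is for $s$ near $s_M$. By continuity in $s$,
\begin{equation}
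\alpha_*\le\max\Big\{0,\ \sqrt{\gc s_1}+\tfrac14(2\gc-1)s_1\Big\}.
\label{up}
\end{equation}

In the other direction, a Maxwell state has $B(s_b)=\int u'^2\ge4(\sqrt{s_0}-\sqrt{s_b})^2$. With Eqs.~\eqref{reg} and \eqref{low}, this shows that every guide with $\alpha\ge\alpha_*$ satisfies
\[
B(s_\dagger)\ge4\Big(\sqrt{3/(4\sco)}-\sqrt{s_\dagger}\Big)_+^2 .
\]
The inequality fails at small $\alpha$ when $\gc$ is close to one, so $\alpha_*>0$ in that case.

Next, the function $a\operatorname{sech}[\sqrt{2\mu_1}(|x|-1/2)_+]$ with $a^2=2\mu_1/\gc$ is a barrier if $\sco a^4-a^2\ge\alpha-\mu_1$. Taking $\mu_1$ slightly below $\mu_0$, we see that Theorems~\ref{t3} and \ref{t4} hold with $N_0=0$ whenever
\begin{equation}
\frac{4\sco\mu_0^2}{\gc^2}-\frac{2\mu_0}{\gc}>\alpha-\mu_0 .
\label{all}
\end{equation}
This is true for all $\alpha\ge(\pi^2+\gc s_M)/2$.

We now take $(\gc,\sco,\scl)=(0.98,0.2,0.01)$. The VA surface of Ref.~\cite{Anh} lies between $\alpha=1.5$ and $\alpha=2$, and the latter value is the type-(II) example of that work. We show that it has no Maxwell state.

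Suppose that one exists at $\alpha=2$. By Lemma~\ref{l1} we may assume $s_b<s_\dagger$. Here $s_\dagger<3.3$ and $B(s_\dagger)<4.44$, and Eq.~\eqref{low} gives $s_0>3.75$. With $\beta=2.9375-\mu$ we have $P(s)-B(s)=-\beta s+s(s-3.75)^2/15$. The condition $Q\ge0$ reads
\begin{equation}
\beta s\le B(s_b)+\tfrac1{15}s(s-3.75)^2,\qquad s_b\le s\le s_0 .
\label{ex}
\end{equation}

First suppose $\beta\le1.1$, so that $2\mu\ge3.675$. The cladding contributes to $S_\mu(u)$ at least
\[
\int_0^{s_b}\sqrt{3.675-0.98s}\,ds\ge\frac{s_b}{3.3}\int_0^{3.3}\sqrt{3.675-0.98s}\,ds>1.39\,s_b .
\]
With $k=\sqrt{2.2}<\pi$, the core contributes at least
\[
\tfrac12\int_{-1/2}^{1/2}(u'^2-k^2u^2)\,dx\ge-s_bk\tan(k/2)>-1.36\,s_b ,
\]
because a multiple of $\cos kx$ minimizes this integral for given boundary values. The total is positive, a contradiction. Hence $\beta>1.1$.

Equation~\eqref{ex} then fails at $s=4.1$, where its left side exceeds $4.51$ and its right side is below $4.48$. Thus $s_0<4.1$. At $s=3.75$ it gives $B(s_b)>4.125$. Since $B(2.55)<4.12$, we obtain $s_b>2.55$. Throughout the core it follows that
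\[
-\frac{u''}{2u}=\beta-0.2(u^2-1.25)(u^2-3.75)>0.9 .
\]
Sturm comparison gives $s_b\le s_0\cos^2(\sqrt{1.8}/2)<2.52$, which contradicts $s_b>2.55$.

For these parameters $s_1<5.81$. Theorem~\ref{t1} and Eq.~\eqref{up} therefore give
\begin{equation}
2<\alpha_*(0.98,0.2,0.01)<3.8 .
\end{equation}
Thus the Gaussian VA underestimates the depth needed for flat-top solitons of unlimited power. By Theorem~\ref{t2}, the single-peaked branch at $\alpha=2$ cannot continue indefinitely. Our bound $N_{\max}$ is not explicit, so this does not contradict the finite-power computations of Ref.~\cite{Anh}.

The decrease of $\mu$ at high power, which defines type (II) in the Gaussian VA, does not occur for the solitons of Theorem~\ref{t3}. At $\alpha=5$ one has $\mu_0>3.2$, so Eq.~\eqref{all} holds and these solitons exist at every power.

\section{Nonlinear dynamics of soliton interaction}

Inequality~\eqref{split} does not depend on the power, so it can also control a collision. We apply it to deep guides, with $\sco\mu_0^2\ge16\alpha$. In this case
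\[
\bar w(x)=\tfrac12\sqrt{\mu_0}\,\exp\!\big[-\sqrt{\mu_0/2}\,(|x|-1/2)_+\big]
\]
is a barrier at level $\mu_1=\mu_0/2$. In the cladding this follows from $\bar w^2\le\mu_0/4$, and in the core from $\sco\bar w^4\ge\alpha$. The corners at $|x|=1/2$ contribute with the right sign. We construct $\M_N$ from this barrier, with $N_0=0$.

The derivation of Eq.~\eqref{R} also applies with $\bar w$ in place of $w$, and we now put $h=(|\Psi|-\bar w)_+$. For $\mu=\mu_*$ we have $U+5\sigma\bar w^4\ge0$ and $2(\mu_*-\mu_1)\ge4\bar w^2$. Since $4t^3-3t^2-2t\ge-2$ for $t\ge0$, we may take $K=5/2$. Also $\A_{\mu_*}(\rho)\ge0$ by Eq.~\eqref{mustar}. Equation~\eqref{split} becomes
\begin{equation}
\A_{\mu_*}(\Psi)\ge\tfrac14\|\nabla h\|^2+\mu_*\|h\|^2\qquad\text{if }\|h\|^2\le\tfrac15 .
\label{trap}
\end{equation}

Launch two copies of a single-peaked soliton $\phi\in\M_N$ with opposite velocities and an arbitrary relative phase:
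\begin{equation}
\Psi(x,y,0)=\phi(x,y+\ell)e^{ivy}+\phi(x,y-\ell)e^{-ivy+i\vartheta}.
\label{init}
\end{equation}
Initially $h$ is at most the smaller of the two profiles, so $\|h\|\to0$ as $\ell\to\infty$. In the same limit, Eq.~\eqref{T} gives
\[
\A_{\mu_*}(\Psi)\to2[\E(N)+\mu_*N]+Nv^2\le2T+Nv^2 .
\]

The constant $T$ stays bounded as $\alpha\to\infty$. Indeed, $u_*^2<s_M$, and $|u_*'|/u_*\ge\sqrt{2\mu_*-s_M}$ in the cladding, while $\mu_*>\alpha-\pi^2/2$. Hence, for large $\alpha$ and $\ell$, the condition $Nv^2\le\alpha/6$ implies $\A_{\mu_*}<\mu_*/5$.

The quantity $\A_{\mu_*}$ is conserved, and $\|h\|$ is continuous in $z$. By Eq.~\eqref{trap}, $\|h\|^2$ can never reach $1/5$, and $\|\nabla h\|$ stays bounded. Then $\int|\Psi|^4$ is bounded, and conservation of $\Ham$ bounds $\|\nabla\Psi\|$. This gives our last result.

\begin{theorem}\label{t5}
There is a depth $\alpha_1(\gc,\sco,\scl)$ with the following property. Let $\alpha\ge\alpha_1$, $N>0$, and $Nv^2\le\alpha/6$. For sufficiently large $\ell$, the solution with initial data \eqref{init} exists for all $z$, is bounded in $H^1$, and satisfies
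\[
\int d^2\mathbf r\,\big(|\Psi|-\bar w(x)\big)_+^2<\tfrac15\qquad\text{for all }z .
\]
\end{theorem}

Thus the part of the field that rises above a fixed, exponentially localized envelope carries a power below $1/5$, however large $N$ is. For comparison, the Townes power of the cladding is about $5.85/\gc$. The loss of the beams into the cladding, seen in the Breakup regime of Ref.~\cite{Anh}, cannot occur in this range. The theorem concerns guides much deeper than those simulated there, and it does not distinguish between the other collision outcomes.

\section{Conclusions}

We have determined which step-index CQ waveguides carry single-peaked solitons of arbitrarily high power. The criterion is the existence of a guided one-dimensional wave of zero action, and it defines a single surface through Eqs.~\eqref{quad}. Below this surface the power is bounded. Above it there are nonlinearly stable flat-top solitons whose propagation constant grows with the power. For the material parameters of Ref.~\cite{Anh}, the exact surface lies strictly above the one given by the Gaussian VA.

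In deep guides, the same energy estimate keeps colliding solitons confined for all propagation distances, provided that $Nv^2\le\alpha/6$.

Several questions remain open. We have not treated solitons exactly on the surface, or powers below $N_0$ when Eq.~\eqref{all} fails. We have not proved uniqueness at a given power or found the value of $N_{\max}$. The boundaries between the Oscillation, Molecular, and Splitting regimes are still known only from computations.

\begin{thebibliography}{99}
\bibitem{KA} Y.S. Kivshar, G.P. Agrawal, Optical Solitons, Academic Press, 2003.
\bibitem{Weinstein} M.I. Weinstein, Commun. Math. Phys. 87 (1983) 567.
\bibitem{Michinel} H. Michinel et al., Liquid light condensates, Phys. Rev. E 65 (2002) 066604.
\bibitem{Alotaibi} M.O.D. Alotaibi, Y.O.A. Abughnheim, L. Al Sakkaf, U. Al Khawaja, arXiv:2602.07762.
\bibitem{CS} R. Carles, C. Sparber, Rev. Math. Phys. 33 (2021) 2150004.
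\bibitem{LRN} M. Lewin, S. Rota Nodari, Calc. Var. Partial Differ. Equ. 59 (2020) 197.
\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean, N. Visciglia, Commun. Math. Phys. 353 (2017) 229.
\bibitem{ACFN} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, arXiv:1509.01810.
\bibitem{Akhmediev} N.N. Akhmediev, Sov. Phys. JETP 56 (1982) 299.
\bibitem{JM} C.K.R.T. Jones, J.V. Moloney, Phys. Lett. A 117 (1986) 175.
\bibitem{GDMM} B.V. Gisin, R. Driben, B.A. Malomed, I.M. Merhasin, Teor. Mat. Fiz. 144 (2005) 324.
\bibitem{MM} T. Mayteevarunyoo, B.A. Malomed, arXiv:2607.09607.
\bibitem{HZTM} N.V. Hung, P. Zi\'n, M. Trippenbach, B.A. Malomed, Phys. Rev. E 82 (2010) 046602.
\bibitem{Anh} D.Q. Anh, B.D. Tinh, D.Q. Tri, N.T. Dung, D.C. Cuong, M. Trippenbach, N.L. Thien, N.V. Hung, Stability and interaction dynamics of solitons in spatially engineered high-order nonlinear media, arXiv:2609.26164.
\bibitem{BN} H. Brezis, L. Nirenberg, C. R. Acad. Sci. Paris S\'er. I 317 (1993) 465.
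\bibitem{Cazenave} T. Cazenave, Semilinear Schr\"odinger Equations, American Mathematical Society, 2003.
\bibitem{Farina} A. Farina, J. Math. Pures Appl. 87 (2007) 537.
\bibitem{Struwe} M. Struwe, Variational Methods, 4th ed., Springer, 2008.
\bibitem{Willem} M. Willem, Minimax Theorems, Birkh\"auser, 1996.
\bibitem{BS} F. Brock, A.Yu. Solynin, Trans. Amer. Math. Soc. 352 (2000) 1759.
\bibitem{CL} T. Cazenave, P.-L. Lions, Commun. Math. Phys. 85 (1982) 549.
\bibitem{Branch} An analytic branch and uniqueness of normalized ground states for a nonlinear Schr\"odinger equation, arXiv:2612.46159.
\bibitem{Lin} C.-S. Lin, Manuscripta Math. 84 (1994) 13.
\end{thebibliography}

\end{document}
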